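# Binding of excitons in conjugated polymers: a rigorous study of the charge gap criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine by proof, rather than by finite-size scaling, when a neutral excitation of the dimerised extended Hubbard model is a bound particle-hole pair. In the stable gapped phase connected to isolated dimers, the charge gap (minimised over the charge transferred) is the exact ionisation threshold. Every neutral eigenstate lying an energy $E_b$ below it has a particle-hole separation of at most $CE_b^{-1/2}$, uniformly in the system size. This phase is shown to include weak coupling at any non-zero dimerisation, and strong dimerisation with weak $V$ at any $U$.

At weak coupling the $1B_u$ state of the full many-body Hamiltonian on a ring is bound for $V/U>1/6$, with binding energy $\delta(6V-U)^2/[8(1-\delta^2)]$ to leading order. We also isolate a long-range term in its density-density correlation function. This term makes the reduced separation of Boman and Bursill grow linearly with system size even though the state is bound.

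## I. INTRODUCTION

The optical response of a conjugated polymer depends on whether its lowest excitations are excitons or free carriers. The usual test [2] compares the excitation energy with the charge gap

$$E_g=E(N+1)+E(N-1)-2E(N),$$

where $E(M)$ is the ground state energy of $M$ electrons on $N$ sites. The validity of this test is not obvious. It uses energies alone, and a correlated insulator has no conserved number of particles and holes.

Boman and Bursill [1] examined the test with the density matrix renormalisation group (DMRG), for $\delta=0.1$, $U=3$, $V=1.2$ and $N\le50$. The separation that they extracted from the density-density correlation function of the $1B_u$ state grew linearly with $N$, although the state lay below $E_g$. They concluded that the $1B_u$ is unbound and that the charge gap is not a useful criterion.

Later numerical work supports the criterion. Barford, Bursill and Smith [3] compared DMRG results with effective-particle models. Rissler, Gebhard and Jeckelmann [4] measured the separation through the transition density matrix instead. At the parameters of Ref. [1] they found a binding energy of 0.103 and a separation saturating at 5.9 bonds. To our knowledge, the criterion has so far rested on such evidence. In this work we prove it under an explicit gap condition, and we identify the source of the disagreement between Refs. [1] and [4].

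Binding energies have been calculated in Wannier theory [5], with second-order corrections [6], and by strong-coupling and field-theoretical methods for the undimerised chain [7]. These calculations come without error bounds. In this work we obtain the weak-coupling binding energy with a remainder that is controlled in the long-chain limit.

The closest rigorous results concern other systems. Localisation below the ionisation threshold is classical for Schrödinger operators [8]. It was extended to atoms coupled to photons by Griesemer [9], whose two definitions of the threshold are the model for our Theorem 1. Fischbacher and Stolz [10] treated the ferromagnetic XXZ chain, where the number of excitations is conserved. Haegeman *et al.* [11] showed that an excitation branch is created by local operators if it is assumed to be isolated. Weakly bound states in a quantum field theory were constructed by Dimock and Eckmann [12]. We need neither a conserved number of excitations nor an isolated branch.

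Section II defines the model, the measures of separation and the method. The results are stated and discussed in Sec. III, and Sec. IV concludes. The three theorems are proved in Appendices A–C.

## II. METHODOLOGY

### A. Model

With unit mean hopping and $q_i=n_i-1$, the Hamiltonian of Ref. [1] is

$$H=-\sum_{i,\sigma}[1-(-1)^i\delta]\,(c^\dagger_{i\sigma}c_{i+1\sigma}+\text{h.c.})+\frac U2\sum_iq_i^2+V\sum_iq_iq_{i+1}.\tag{1}$$

Sites $2x-1$ and $2x$ form cell $x$, and there are $L=N/2$ cells. We consider open chains with $N$ even, and rings with $N$ a multiple of 8.

The symmetries are charge, spin, reflection and the charge conjugation $J$, which sends $q_i$ to $-q_i$. The ground state $\Omega$ is ${}^1A_g^+$, and dipole-allowed states are ${}^1B_u^-$. On the ring, named states have zero crystal momentum.

Energies are measured from the ground state. Let $e(m)=e(-m)$ be the lowest energy at total charge $m$. Then $E_g=2e(1)$, and we define

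$$E_c=2\min_{m\ge1}e(m).$$

Thus $E_c=E_g$ unless adding several electrons costs less than adding one. Both quantities are evaluated at the given $N$.

The letters $C$ and $c$, without arguments, denote positive constants independent of $N$.

### B. Particle-hole separation

For a neutral state $\psi$, let

$$\Delta C(i,j)=\langle q_iq_j\rangle_\psi-\langle q_iq_j\rangle_\Omega .$$

The reduced correlation function of Ref. [1] is $N\Delta C$ at distance $l$. On the ring it is $C^{\rm red}(l)=\sum_i\Delta C(i,i+l)$, with $0\le l\le N/2$. The *reduced separation* $\langle l\rangle^{\rm red}$ is the mean of $l$, weighted by the negative part of $C^{\rm red}$.

We keep both signs and define the *separation*

$$\ell(\psi)=-\tfrac12\sum_{i,j}|i-j|\,\Delta C(i,j),\tag{2}$$

where $|i-j|$ is the shorter distance on the ring. Two opposite unit charges $l$ bonds apart on an inert background have $\ell=l$.

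Let $\mathsf Q_j$ be the charge on sites $1,\dots,j$ of the chain, or on sites $j+1,\dots,j+N/2$ of the ring. By neutrality, $\mathsf Q_j^2$ is minus the product of the charges inside and outside the region. Counting the regions which separate a given pair of sites gives

$$\ell=\nu\sum_j\left[\langle\mathsf Q_j^2\rangle_\psi-\langle\mathsf Q_j^2\rangle_\Omega\right],\tag{3}$$

with $\nu=1$ for the chain and $\nu=\frac12$ for the ring.

We also need the transition density $\rho_j=\langle\Omega|q_j|\psi\rangle$. For a zero-momentum state on the ring, $\rho_{j+2}=\rho_j$ and $\sum_j\rho_j=0$. Hence

$$\rho_j=(-1)^jD/\sqrt N,\tag{4}$$

which defines the amplitude $D$.

### C. The dressed picture

At $(\delta,U,V)=(1,0,0)$ the ground state $\Omega_0$ has every bonding orbital filled. Let $a^\dagger_{x\sigma}$ create an antibonding electron and $b^\dagger_{x\sigma}$ a bonding hole in cell $x$. Let $\mathcal N$ count these quasi-particles. For a set of cells $I$, let $P_I$ project onto configurations with at least one quasi-particle in $I$.

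A charge-conserving operator $A$ is *localised* at a set $Z$ of one or two cells if $A=\sum_{r\ge0}A_r$, where $A_r$ acts within distance $r$ of $Z$ and $\|A_r\|\le C_p(1+r)^{-p}$ for every $p$. A *local family* consists of such operators with common constants, each cell belonging to boundedly many of the sets $Z$. A sum of a local family localised at single cells is called *extensive*.

We use two standard consequences of the Lieb–Robinson bounds, which hold for fermions as well as spins [13,14].

* **(L1)** If $A$ is localised, so is $A(u)=e^{iHu}Ae^{-iHu}$, with constants growing at most polynomially in $u$.
* **(L2)** If $\partial_sW=iY(s)W$ on a bounded interval, with $W(0)=1$ and $Y$ self-adjoint and extensive, then conjugation by $W$ or $W^\dagger$ preserves localisation.

Our first condition is the usual definition of the dimer phase.

**(G1)** A piecewise smooth path joins $(1,0,0)$ to $(\delta,U,V)$. Along it, $H$ has a unique ground state in Fock space, with a gap bounded below uniformly in $N$.

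On each leg of the path choose a real, even Schwartz function $w$ with $\int w=1$, whose Fourier transform is supported within the gap. Put $\bar A=\int w(u)A(u)\,du$. This filter preserves localisation and expectation values in eigenstates, and $\bar A\Omega=\langle A\rangle_\Omega\Omega$.

Quasi-adiabatic continuation [13,15] is generated by $Y=\int du\,w(u)\int_0^uH'(u')\,du'$, where $H'=\partial_sH$ is the derivative along the path. The resulting unitary $W$ commutes with the symmetries and maps $\Omega_0$ to $\Omega$, up to a phase. Since $i[H,Y]=\overline{H'}-H'$, the dressed Hamiltonian $K=W^\dagger(H-E(N))W$ obeys

$$K'=W^\dagger\left(\overline{H'}-\langle H'\rangle_\Omega\right)W.\tag{5}$$

Write $H=\sum_xh_x$ as a sum of finite-range terms. Then $K=\sum_xW^\dagger(\bar h_x-\langle h_x\rangle_\Omega)W$. Thus both $K$ and $K'$ are extensive, with self-adjoint terms that individually annihilate $\Omega_0$.

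Our second condition is

**(G2)** $K\ge\gamma\mathcal N$ for some $\gamma>0$ independent of $N$.

This is a stability condition. It holds if the gap stays open under the weak extensive perturbation $-\gamma'W\mathcal NW^\dagger$ for $0\le\gamma'\le\gamma$, because $\Omega$ then remains the ground state. We refer to (G1) and (G2) together as (G). From now on, states are written in the dressed picture whenever they appear with $K$ or $\mathcal N$.

### D. Counting estimates

**Lemma 1.** *Let $\{A_z\}$ be a local family in the dressed picture.*

*(a) Suppose that each $A_z$ is self-adjoint and annihilates $\Omega_0$. Then its pieces can be chosen so that $A_{z,r}=P_IA_{z,r}P_I$, where $I$ is the set of cells on which $A_{z,r}$ acts. Moreover,*

$$\sum_z|\langle\chi|A_z|\phi\rangle|\le C\langle\mathcal N\rangle_\chi^{1/2}\langle\mathcal N\rangle_\phi^{1/2},\qquad\sum_z\|A_z\phi\|^2\le C\langle\mathcal N\rangle_\phi.\tag{6}$$

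*(b) For any local family and any normalised eigenstate $\psi$ of $K$,*

$$\sum_z|\langle A_z\rangle_\psi-\langle A_z\rangle_{\Omega_0}|\le C\langle\mathcal N\rangle_\psi .$$

*Proof.* (a) Let $\mathbb E_rA$ be the partial expectation of $A$ in $\Omega_0$ over all cells farther than $r$ from $Z$. The map $\mathbb E_r$ is a contraction which fixes operators on the remaining cells. Hence $\|A-\mathbb E_rA\|$ decays faster than any power of $r$.

Put $A_r=\mathbb E_rA-\mathbb E_{r-1}A$, with $\mathbb E_{-1}=0$. This operator is self-adjoint and annihilates the product state $\Omega_0$, so $A_r=P_IA_rP_I$. At fixed $r$ we have $\sum_zP_I\le C(1+r)\mathcal N$. The Cauchy–Schwarz inequality now gives (6).

(b) Apply (a) to the self-adjoint and anti-self-adjoint parts of $\bar A_z-\langle A_z\rangle_{\Omega_0}$. ∎

In particular, $K$ is a sum over intervals of cells,

$$K=\sum_Ik_I,\qquad k_I=P_Ik_IP_I,\qquad\sum_{I\ni y}\|k_I\|\,|I|^p\le C_p.\tag{7}$$

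If $K\psi=E\psi$ and $F$ is self-adjoint, we have the IMS localisation identity [8]

$$\langle F\psi|(K-E)|F\psi\rangle=\tfrac12\langle[F,[K,F]]\rangle_\psi.\tag{8}$$

**Lemma 2.** *Under (G), eigenstates of bounded energy have $\langle\mathcal N^3\rangle\le C$.*

*Proof.* Take $F=\mathcal N$ in (8). The term $k_I$ contributes at most $C|I|^2\|k_I\|\langle P_I\rangle$ to the right-hand side. Therefore $\gamma\langle\mathcal N^3\rangle\le E\langle\mathcal N^2\rangle+C\langle\mathcal N\rangle$, and Hölder's inequality completes the proof. ∎

## III. RESULTS AND DISCUSSION

### A. Range of validity

We first establish (G) in two regimes, by the argument used for gap stability in Refs. [16,17].

**Proposition.** *Condition (G) holds, with $E_c=E_g$, in a neighbourhood of every point with either (i) $U=V=0$ and $0<\delta\le1$, or (ii) $\delta=1$, $V=0$ and $U\ge0$.*

*Proof.* In case (i), lower the dimerisation from 1 to $\delta$. The one-electron energies stay at least $2\delta$ away from zero. Here $W$ is a one-electron unitary which maps the bonding and antibonding orbitals onto the two bands. Hence $K\ge2\delta\mathcal N$.

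In case (ii), raise $U$ from zero. The dimers remain decoupled. Each has a unique ground state, of energy $U/2-\sqrt{U^2/4+16}$. The lowest triplet, singly charged and doubly charged states have energies $0$, $U/2-2$ and $U$. So $K$ is a sum of gapped single-cell terms, and (G2) holds.

In both cases $e(m)\ge e(1)+c$ for $m\ge2$.

Now prolong the path by a straight segment, using a filter of width $\gamma/2$. While the gap exceeds $\gamma/2$, Eqs. (5) and (6) give $\pm[K(s)-K(0)]\le Cs\mathcal N$. The gap is then at least $\gamma-Cs$. By continuity at each $N$, it cannot fall to $\gamma/2$ for $s<\gamma/2C$, which proves (G).

Finally, $\mathcal N\le K(0)/\gamma$, so each $e(m)$ changes by a factor $1+O(s)$. Hence $E_c=E_g$ for small $s$. ∎

### B. The charge gap

**Theorem 1.** *Assume (G).*

*(a) On the chain or the ring, every neutral eigenstate $\psi$ of energy $E<E_c$ satisfies*

$$|\ell(\psi)|\le\frac{C}{\sqrt{E_c-E}},\tag{9}$$

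*where $C$ is independent of $N$ and $\psi$.*

*(b) On the ring, consider neutral states whose quasi-particles lie in two opposite quarters, each quarter carrying non-zero charge. Their least mean energy is $E_c+O(N^{-2})$.*

Part (a) shows that any eigenstate whose separation is proportional to $N$ has $E\ge E_c-O(N^{-2})$. Part (b) shows that charges can be separated at that energy. The charge gap is therefore the ionisation threshold.

The theorem is not perturbative, and it covers all symmetry sectors. It includes covalent states and states containing several excitons. It does not forbid bound states above $E_c$, such as those found in the $A_g$ sector in Ref. [1].

### C. Excitation energies at weak coupling

**Theorem 2.** *Fix $0<\delta<1$. Let $U,V\ge0$, with $\lambda=U+V$ sufficiently small. On all sufficiently long rings,*

$$E_g-E(1\,{}^1B_u^-)=\frac{\delta\,[\max(6V-U,0)]^2}{8(1-\delta^2)}+O(\lambda^{5/2}),\tag{10}$$

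$$E_g-E(\text{lowest triplet})=\frac{\delta\,(U+2V)^2}{8(1-\delta^2)}+O(\lambda^{5/2}),\tag{11}$$

$$E_g-E(2\,{}^1A_g^+)=O(\lambda^4).\tag{12}$$

*The error constants depend only on $\delta$. If the ratio $V/U>1/6$ is held fixed, the $1B_u$ state also satisfies*

$$c/\lambda\le\ell\le C/\lambda,\qquad|D|^2\ge c\lambda.\tag{13}$$

No gap assumption is needed here. Equations (10) and (13) show that the exponent in (9) is optimal.

The combination $6V-U$ comes from the ordinary direct and exchange integrals of Wannier theory [5,6], taken at the band edge. The content of the theorem is that this gives the exact leading behaviour of the many-body problem. This needs proof because self-energy corrections are of the same order, $\lambda^2$, as the binding energy. They cancel against the corrections to $E_g$.

The ratio $V/U=0.4$ used in Ref. [1] lies well inside the binding range. The strength $U=3$ is outside the weak-coupling regime: there the leading term of (10) is 0.22, against the DMRG value 0.103 [4].

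### D. The reduced particle-hole separation

Let $E_-$ be the lowest energy of a neutral singlet that is odd under $J$.

**Theorem 3.** *Assume (G). Let $\psi$ be a neutral, $J$-odd singlet eigenstate of energy at most $E_-+\gamma/4$. On the chain or the ring,*

$$\sum_{i,j}\left|\Delta C(i,j)-2\,\mathrm{Re}\,\rho_i^*\rho_j\right|\le C.\tag{14}$$

*If $\psi$ has zero momentum on the ring and $N|D|^2$ exceeds a constant, then*

$$\langle l\rangle^{\rm red}=\frac N4+O(|D|^{-2}).\tag{15}$$

The value $N/4$ is the mean distance between two independent, uniformly distributed charges on the ring. Yet (15) holds for any such state with non-vanishing $D$, however tightly it is bound.

The cause is the term $2\,\mathrm{Re}\,\rho_i^*\rho_j$. It describes the coherent motion of the whole exciton, and it alternates in sign without decaying. Keeping only its negative part produces a contribution proportional to $N$.

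Theorems 2 and 3 together give an unconditional counterexample within the model. At weak coupling with $V/U=0.4$, the $1B_u$ has a finite binding energy and bounded $\ell$, while $\langle l\rangle^{\rm red}/N\to1/4$. Linear growth of $\langle l\rangle^{\rm red}$, the evidence on which Ref. [1] relied, therefore does not show that a state is unbound.

The two limits used to calibrate the measure in Ref. [1] do not reveal this term. In the atomic limit $\rho_j=0$, and for free electrons $\rho_j=O(1/N)$. Charge conjugation also forces $\rho_j=0$ in the $A_g^+$ sector, which is consistent with the different behaviour reported there.

## IV. CONCLUSIONS

In the stable dimer phase, the charge gap $E_c$ is the exact ionisation threshold, and the separation of every neutral eigenstate below it obeys the optimal bound (9). At weak coupling the $1B_u$ is an exciton for $V/U>1/6$, and its binding energy is given by (10). The reduced separation diverges for this bound state, so the signed moment (2) should be used in its place.

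Three limitations remain. We have not proved (G), or $E_c=E_g$, at $\delta=0.1$, $U=3$, $V=1.2$, so Theorems 1 and 3 are conditional at that point. Theorem 1(b), Theorem 2 and Eq. (15) are proved for rings only. Finally, Theorem 2 does not exclude binding of higher order when $V/U\le1/6$ or in the $A_g$ sector.

## APPENDIX A: PROOF OF THEOREM 1

Let $\Lambda_x$ consist of cells $1,\dots,x$ of the chain, or cells $x+1,\dots,x+L/2$ of the ring. Its boundary consists of one or two *cuts*. Let $Q_x$ be the number of $a$ particles minus the number of $b$ particles in $\Lambda_x$. Let $d_x$ be the distance from the cuts to the nearest occupied cell, with $d_x=1$ for an adjacent cell.

For $R\ge1$, let $f(d)$ equal 0 for $d\le R$, equal 1 for $d\ge2R$, and be linear in between. In every configuration,

$$\#\{x:d_x<2R\}\le CR\,\mathcal N.\tag{A1}$$

### 1. Cutting the system

Write $K=K_{\rm in}+K_{\rm out}+K_\partial$, according to whether $I$ lies inside $\Lambda_x$, lies outside it, or straddles a cut. On the subspace $d_x>R$, the straddling terms with $|I|\le R$ vanish. By (7), $K_\partial$ has norm at most $\eta=CR^{-2}$ on this subspace.

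Take a normalised state of $\Lambda_x$ with charge $m$ and no quasi-particle within $R$ of the cuts. Extend it by $\Omega_0$ outside $\Lambda_x$. The result is a trial state of total charge $m$, and $K_{\rm out}$ annihilates it. Its expectation of $K_{\rm in}$ is therefore at least $e(m)-\eta$. The same argument applies to the outside region.

The subspace with $d_x>R$ and given inside and outside charges is a tensor product of two such spaces. Also, $K_{\rm in}$ and $K_{\rm out}$ conserve $Q_x$. Hence every neutral $\phi$ supported on $\{d_x>R,\ Q_x\ne0\}$ obeys

$$\langle\phi|K|\phi\rangle\ge(E_c-3\eta)\|\phi\|^2.\tag{A2}$$

### 2. The localisation error

Let $F_x=g(Q_x)f(d_x)$, where $g$ is real and $|g(Q)|\le|Q|$. We claim that, for a normalised eigenstate of bounded energy $E$ and any total charge,

$$\sum_x\langle F_x\psi|(K-E)|F_x\psi\rangle\le C/R.\tag{A3}$$

Fix $I$. Group the configurations in which $I$ is occupied into blocks, labelled by the configuration outside $I$ and the charge inside $I$. The operator $k_I$ preserves each block and vanishes off the blocks. On a block, $|Q_x|\le3|I|\mathcal N_*$, where $\mathcal N_*$ is the least value of $\mathcal N$ on that block. There are two cases.

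* If $I$ straddles no cut, then $Q_x$ is constant on the block and $d_x$ varies by at most $|I|$.
* If $I$ straddles a cut, then $d_x\le|I|$ on the block, so $f(d_x)\le|I|/R$.

In both cases $F_x$ varies by at most $6|I|^2\mathcal N_*/R$. It is constant unless $I$ lies within $2R$ of a cut, which happens for at most $CR|I|$ values of $x$.

On each block, $\|[F_x,[k_I,F_x]]\|$ is at most $\|k_I\|$ times the square of this variation. By (8) and (7), the left-hand side of (A3) is at most

$$\frac CR\sum_I\|k_I\|\,|I|^5\langle P_I\mathcal N^2\rangle\le\frac CR\langle\mathcal N^3\rangle .$$

Lemma 2 now gives (A3).

### 3. The dressed separation

Define $X=\sum_x\langle Q_x^2\rangle_\psi$, and put $E_b=E_c-E>0$. The trial state $a_{x\sigma}^\dagger\Omega_0$ shows that $E_c\le C$. We may therefore take $R=C_1E_b^{-1/2}$, with $C_1$ so large that $R\ge1$ and $3\eta\le E_b/2$.

With $g(Q)=Q$, Eqs. (A2) and (A3) give $\sum_x\|F_x\psi\|^2\le C/(RE_b)$. The terms with $d_x<2R$ are controlled by (A1) and $|Q_x|\le\mathcal N$. Thus

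$$X\le\frac C{RE_b}+CR\langle\mathcal N^3\rangle\le\frac C{\sqrt{E_b}}.\tag{A4}$$

### 4. Return to the physical charges

We use the dressed charge construction of Ref. [18]. For $x=\lfloor j/2\rfloor$, set

$$\kappa_j(u)=W^\dagger\mathsf Q_j(u)W-Q_x .$$

Only terms that straddle a cut contribute to $[H,\mathsf Q_j]$ and $[Y,Q_x]$. Integrating these commutators and using (L1) and (L2) shows that $\kappa_j(u)$ is localised at the cuts, with constants polynomial in $u$.

Define the local families $\kappa_j=\int w(u)\kappa_j(u)\,du$ and $\zeta_j=\int w(u)\kappa_j(u)^2\,du$. Then

$$W^\dagger\overline{\mathsf Q_j}W=Q_x+\kappa_j,\qquad W^\dagger\overline{\mathsf Q_j^2}W=Q_x^2+Q_x\kappa_j+\kappa_jQ_x+\zeta_j .$$

Apply both identities to $\Omega_0$. We have $Q_x\Omega_0=0$, and $\langle\mathsf Q_j\rangle_\Omega=0$ by charge conjugation. It follows that $\kappa_j\Omega_0=0$ and $\zeta_j\Omega_0=\langle\mathsf Q_j^2\rangle_\Omega\Omega_0$.

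Now take the expectation of the second identity in $\psi$ and insert it in (3). Equation (6) bounds the sum of the cross terms by $C\sqrt X$. It also bounds $\sum_j|\langle\zeta_j\rangle_\psi-\langle\mathsf Q_j^2\rangle_\Omega|$ by $C$. Hence

$$\ell=2\nu X+O(\sqrt X+1).\tag{A5}$$

Together with (A4), this proves part (a).

### 5. Sharpness of the threshold

For the lower bound in part (b), place the cuts midway between the two quarters and apply (A2) with $R$ proportional to $L$.

For the upper bound, let $\psi$ be a lowest state of charge $m\ge1$, where $2e(m)=E_c$. Steps 1 and 2 apply equally when the $\Lambda_x$ are arcs of $L/4$ cells. Take $g(Q)=1$ for $Q\ne0$ and $g(0)=0$.

Any four arcs that tile the ring include a charged one. So (A1) gives $\sum_x\|F_x\psi\|^2\ge L/4-CR$, which is at least $L/8$ when $R$ is a small fixed multiple of $L$. By (A3), some $F_x\psi$ has mean energy at most $e(m)+CL^{-2}$.

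On this state both $K_{\rm out}$ and $K_\partial$ are at least $-\eta$. Hence there is a state of $\Lambda_x$, with definite non-zero charge and $d_x>R$, for which $\langle K_{\rm in}\rangle\le e(m)+CL^{-2}$.

Place its charge conjugate on the opposite arc, and $\Omega_0$ elsewhere. By symmetry the two halves have equal energies, and the straddling terms contribute $O(L^{-2})$. The resulting neutral state has mean energy at most $E_c+CL^{-2}$. ∎

## APPENDIX B: PROOF OF THEOREM 2

Follow the path that first lowers the dimerisation at $U=V=0$ and then switches on the interaction linearly. Put $\epsilon_0=2\delta$, and use a filter of width $\epsilon_0/2$ on the second leg. The proof of the Proposition gives $K\ge(\epsilon_0-C\lambda)\mathcal N$ and $E_c=E_g$.

Measure the cell momentum from the band edge, by absorbing a factor $(-1)^x$ into $a_x$ and $b_x$. Then

$$K=K_0+\lambda K_1+\lambda^2K_2,\qquad K_0=\sum_{k,\sigma}\varepsilon(k)\,(a^\dagger_{k\sigma}a_{k\sigma}+b^\dagger_{k\sigma}b_{k\sigma}),$$

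$$\varepsilon(k)=2\sqrt{\delta^2+(1-\delta^2)\sin^2(k/2)} .$$

By (5), $\lambda K_1$ is the interaction filtered with the free dynamics, minus its ground state expectation. It therefore changes $K_0$ by at most $\epsilon_0/2$.

The remainder $K_2$ is an average of $K''$. Differentiating the terms of (5), by Duhamel's formula and (L1), (L2), gives localised operators. These still annihilate $\Omega_0$. So Lemma 1 applies to $K_1$ and $K_2$, uniformly in $\lambda$.

### 1. Elimination of additional pairs

In the sector of charge 1, put $n=1$. In the neutral sector orthogonal to $\Omega_0$, put $n=2$. Let $\Pi$ project onto $\mathcal N=n$, and write $\psi=\phi+\chi$ with $\phi=\Pi\psi$. Since $\mathcal N$ has the parity of the charge, $\chi$ has $\mathcal N\ge n+2$.

Let $T=K_0-n\epsilon_0\ge0$ on the range of $\Pi$. Only the part of $\phi$ with $T\ge\epsilon_0$ is coupled to $\chi$ by $K_1$. The squared norm of that part is at most $\langle T\rangle_\phi/\epsilon_0$. By (6),

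$$|\langle\chi|K|\phi\rangle|\le C\langle\mathcal N\rangle_\chi^{1/2}\left(\lambda\langle T\rangle_\phi^{1/2}+\lambda^2\|\phi\|\right).$$

For small $\lambda$ it follows that

$$\langle\psi|K|\psi\rangle\ge\langle\phi|(K-C\lambda^2T-C\lambda^4)|\phi\rangle+\tfrac34\epsilon_0\langle\mathcal N\rangle_\chi.\tag{B1}$$

The last term is at least $(n+1)\epsilon_0\|\chi\|^2$, whereas the energies of interest are close to $n\epsilon_0$. So in each symmetry sector considered, the lowest energy lies between the lowest eigenvalues of $\Pi K\Pi-C\lambda^2T-C\lambda^4$ and of $\Pi K\Pi$.

### 2. One quasi-particle

For $n=1$, the operator $\Pi K\Pi$ is multiplication by $\varepsilon_\lambda(k)=\varepsilon(k)+\lambda\sigma(k)$. The Fourier coefficients of $\sigma$ decay rapidly, and $\sigma$ is even by reflection symmetry. Thus $|\sigma(k)-\sigma(0)|\le Ck^2$, and

$$\varepsilon_\lambda(k)-\varepsilon_\lambda(0)=[1+O(\lambda)]\,[\varepsilon(k)-\epsilon_0].$$

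Holes have the same dispersion, by charge conjugation. Step 1 now gives

$$E_g=2\varepsilon_\lambda(0)+O(\lambda^4).\tag{B2}$$

### 3. Two quasi-particles

A pair of given spin and zero momentum has a relative wavefunction $\phi(r)$, $r\in\mathbb Z_L$. In terms of the relative momentum $p$,

$$T=2[\varepsilon(p)-\epsilon_0]=Bp^2+O(p^4),\qquad B=\frac{1-\delta^2}{2\delta}.$$

Reflection and $J$ each send $\phi(r)$ to $\pm\phi(-r)$. The singlet within one cell is proportional to $(q_{2x-1}-q_{2x})\Omega_0$, which is odd under both. Hence even singlet wavefunctions are $B_u^-$ and odd ones are $A_g^+$.

Consider a piece of $K_1+\lambda K_2$ acting on an interval $I$. If only one member of the pair lies in $I$, the piece acts exactly as it does in the one-particle sector. Its remaining action requires both members to lie in $I$. Consequently

$$\Pi K\Pi=2\varepsilon_\lambda(p)+\lambda v_1+\lambda^2v_2,$$

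where the kernels $v_1(r,r')$ and $v_2(r,r')$ decay faster than any power of $|r|+|r'|$. The one-particle term is the same $\varepsilon_\lambda$ as in (B2).

Let $\Gamma=\lambda\sum_{r,r'}v_1(r,r')$. Then $\Gamma/L$ is the expectation of $\lambda v_1$ in the constant wavefunction, in which both particles are at the band edge. This is an eigenstate of $K_0$, so the filter does not affect the expectation. By Wick's theorem, $\Gamma/L$ is minus the direct integral, plus twice the exchange integral for the singlet.

The band-edge orbitals are $N^{-1/2}(+,+,-,-,\dots)$ and $N^{-1/2}(+,-,-,+,\dots)$. Their squares are uniform and their product alternates. The direct integral is therefore $(U+2V)/N$, and the exchange integral is $(U-2V)/N$. Hence

$$\Gamma_{\rm singlet}=\tfrac12(U-6V),\qquad\Gamma_{\rm triplet}=-\tfrac12(U+2V).\tag{B3}$$

### 4. The weakly bound state

We have $|\phi(r)-\phi(0)|\le|r|^{1/2}\|\nabla\phi\|$ and $\|\nabla\phi\|^2\le C\langle T\rangle$, where $\nabla$ is the lattice gradient. Therefore

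$$\langle\lambda v_1+\lambda^2v_2\rangle=\Gamma|\phi(0)|^2+O\!\left(\lambda|\phi(0)|\langle T\rangle^{1/2}+\lambda\langle T\rangle+\lambda^2|\phi(0)|^2\right).$$

The first error term is at most $\lambda^{1/2}\langle T\rangle+\lambda^{3/2}|\phi(0)|^2$. So $\Pi K\Pi-2\varepsilon_\lambda(0)$, with or without the correction $-C\lambda^2T$, lies between the operators

$$h_\pm=(1\pm C\lambda^{1/2})\,T+(\Gamma\pm C\lambda^{3/2})\,|0\rangle\langle0|.\tag{B4}$$

This is the elementary weak-binding problem in one dimension [19]. For $\Gamma<0$, the operator $T+\Gamma|0\rangle\langle0|$ has an even ground state. Its energy $-\epsilon$ is determined by

$$\frac1{|\Gamma|}=\frac1L\sum_p\frac1{T(p)+\epsilon}\ \xrightarrow{L\to\infty}\ \frac1{2\sqrt{B\epsilon}}+O(1).$$

Thus $\epsilon\to\Gamma^2/4B+O(|\Gamma|^3)$. For $\Gamma\ge0$, the lowest even eigenvalue lies between $0$ and $\Gamma/L$.

Applying this to $h_\pm$, and using (B2) and (B3), proves (10) and (11). For odd wavefunctions $\phi(0)=0$, so the lowest eigenvalues of $h_\pm$ are non-negative and $O(L^{-2})$. This proves (12).

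### 5. Size and transition density

Let $V/U>1/6$ be fixed, and let $\psi$ be the $1B_u$ state. Its energy is at most $2\varepsilon_\lambda(0)-c\lambda^2$. Equations (B1) and (B4) then give

$$\langle T\rangle_\phi+\lambda^2\|\phi\|^2+\langle\mathcal N\rangle_\chi\le C\lambda|\phi(0)|^2 .$$

Normalisation implies $|\phi(0)|^2\ge c\lambda$.

We also have $\max_r|\phi(r)|^2\le L^{-1}+2\|\nabla\phi\|$. For $L\ge1/\lambda$, the two inequalities yield

$$\langle T\rangle_\phi\le C\lambda^2,\qquad\max_r|\phi(r)|^2\le C\lambda,\qquad\langle\mathcal N\rangle_\chi\le C\lambda^2 .$$

Hence $X\ge2\sum_r|r|\,|\phi(r)|^2\ge c/\lambda$. Equation (A5) gives the lower bound on $\ell$ in (13). The upper bound follows from Theorem 1, whose constants are uniform for small $\lambda$.

Finally, let $M=\sum_j(-1)^jq_j$, so that $D=N^{-1/2}\langle\Omega|M|\psi\rangle$. By (L2), $W^\dagger MW=M_0+\lambda M_1$, where $M_0$ is the value at $\lambda=0$ and $M_1$ is extensive. Both have zero mean in $\Omega_0$, by charge conjugation. Since $\Omega_0$ is a product state, $\|M_1\Omega_0\|\le C\sqrt N$.

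The operator $M_0$ is quadratic. So $M_0\Omega_0$ is a singlet pair state, with wavefunction $\sqrt N\mu(r)$ for some rapidly decaying $\mu$. The orbitals of step 3 show that its overlap with the band-edge singlet has modulus $\sqrt2$. This means that $|\sum_r\mu(r)|=1$. Therefore

$$|D|=|\phi(0)|+O(\|\nabla\phi\|+\lambda)\ge c\lambda^{1/2}.\qquad∎$$

## APPENDIX C: PROOF OF THEOREM 3

We have $\gamma\le E_-\le C$, the upper bound coming from the singlet within one cell. Choose a smooth real function $\theta(\omega)$, equal to 1 for $\omega\le-E_-+\gamma/4$ and to 0 for $\omega\ge-E_-+\gamma/2$. In the eigenbasis of $H$, define

$$(\alpha_j)_{mn}=\theta(E_m-E_n)\,(q_j)_{mn},\qquad\beta_j=q_j-\alpha_j-\alpha_j^\dagger .$$

The operator $\alpha_j$ is obtained by filtering $[H,q_j]$ with $\theta(\omega)/\omega$. This function and all its derivatives are square integrable, so its Fourier transform is integrable against every polynomial. By (L1), $\alpha_j$ and $\beta_j$ are localised.

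They have three properties.

* $\alpha_j\Omega=0$, because $\alpha_j$ lowers the energy.
* $\beta_j\Omega=0$, because $q_j\Omega$ is a neutral $J$-odd singlet, while $\beta_j$ transfers less energy than $E_-$.
* $\alpha_j\psi=\rho_j\Omega$, because $\alpha_j\psi$ has energy at most $3\gamma/4$, which is below the gap.

Expand $q_iq_j$, moving each $\alpha$ to the right and each $\alpha^\dagger$ to the left. The commutators generated are

$$\Xi_{ij}=[\alpha_i,\beta_j]+[\beta_i,\alpha_j^\dagger]+[\alpha_i,\alpha_j^\dagger].$$

The three properties then give the exact identity

$$\Delta C(i,j)=2\,\mathrm{Re}\,\rho_i^*\rho_j+\langle\beta_i\beta_j\rangle_\psi+\langle\Xi_{ij}\rangle_\psi-\langle\Xi_{ij}\rangle_\Omega .$$

At fixed $j-i$, the $\Xi_{ij}$ form a local family whose constants decay faster than any power of $|i-j|$. By Lemma 1(b), the difference of the last two terms has absolute sum at most $C$.

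For the remaining term, decompose $W^\dagger\beta_iW$ and $W^\dagger\beta_jW$ by Lemma 1(a). Consider pieces of radii $r$ and $r'$, acting on intervals $I$ and $I'$.

* If the intervals are disjoint, the expectation of the product is at most the product of the norms times $\langle P_IP_{I'}\rangle$. Moreover, $\sum_{i,j}P_IP_{I'}\le C(1+r)(1+r')\mathcal N^2$.
* If they overlap, it is at most the product of the norms times $\frac12\langle P_I+P_{I'}\rangle$. Each site has at most $C(1+r+r')$ such partners.

Summing over $r$ and $r'$ gives $\sum_{i,j}|\langle\beta_i\beta_j\rangle_\psi|\le C\langle\mathcal N^2\rangle\le C$. This proves (14).

On the ring, Eqs. (4) and (14) give

$$C^{\rm red}(l)=2(-1)^l|D|^2+\xi(l),\qquad\sum_l|\xi(l)|\le C .$$

Taking the negative part does not increase differences. The total weight of the negative part is therefore $N|D|^2/2+O(1)$, and its first moment is $N^2|D|^2/8+O(N)$. Their ratio is (15). ∎

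## REFERENCES

1. M. Boman and R. J. Bursill, arXiv:cond-mat/9802216.
2. Z. Shuai *et al.*, Phys. Rev. B **55**, 15368 (1997).
3. W. Barford, R. J. Bursill and R. W. Smith, Phys. Rev. B **66**, 115205 (2002).
4. J. Rissler, F. Gebhard and E. Jeckelmann, arXiv:cond-mat/0405180, parameter set B.
5. S. Abe, J. Yu and W. P. Su, Phys. Rev. B **45**, 8264 (1992).
6. A. Grage, F. Gebhard and J. Rissler, arXiv:cond-mat/0505410.
7. F. H. L. Essler, F. Gebhard and E. Jeckelmann, arXiv:cond-mat/0103406.
8. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Chap. 3.
9. M. Griesemer, J. Funct. Anal. **210**, 321 (2004).
10. C. Fischbacher and G. Stolz, arXiv:1309.1858.
11. J. Haegeman *et al.*, Phys. Rev. Lett. **111**, 080401 (2013).
12. J. Dimock and J.-P. Eckmann, Commun. Math. Phys. **51**, 41 (1976).
13. S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012).
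14. B. Nachtergaele, R. Sims and A. Young, Contemp. Math. **717**, 93 (2018); J. Math. Phys. **60**, 061101 (2019).
15. M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).
16. W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019).
17. M. B. Hastings, J. Math. Phys. **60**, 042201 (2019).
18. S. Bachmann, A. Bols, W. De Roeck and M. Fraas, Commun. Math. Phys. **375**, 1249 (2020).
19. B. Simon, Ann. Phys. (N.Y.) **97**, 279 (1976).
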